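# The central limit theorem for Sinai billiards by telescoping

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Stenlund's theorem that a strong pair correlation bound implies the central limit theorem for Sinai billiards, for his full class of observables. Two telescoping sums show that the characteristic functions of the Birkhoff sums satisfy $|\varphi_{m+n}(t)-\varphi_m(t)\varphi_n(t)|\le Bt^2$, uniformly in $m,n,t$. The theorem then follows almost as for independent variables. We also derive the pair correlation bound directly from the Coupling Lemma.

## 1. The theorem and what is new

Let $T:M\to M$ be the collision map of a planar periodic Lorentz gas with dispersing scatterers and finite horizon. Let $\mu$ be its smooth invariant probability measure. All functions below are measurable. We write
$$\langle g\rangle=\int g\,d\mu,\qquad \operatorname{Cov}(h,g)=\langle hg\rangle-\langle h\rangle\langle g\rangle,$$
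with no complex conjugation.

A *stable leaf* is a maximal homogeneous stable manifold. Each stable leaf lies in one homogeneity strip, and $T$ maps it into a stable leaf. *Unstable leaves* have the same properties for $T^{-1}$. The separation time $s_\pm(x,y)$ is the least $n\ge0$ for which $T^{\pm n}x$ and $T^{\pm n}y$ lie in different strips.

Following Stenlund [S], write $f\in\mathcal H^-_\star$ if there are $K\ge0$ and $\vartheta\in(0,1)$ such that
$$|f(x)-f(y)|\le K\vartheta^{s_-(x,y)}$$
whenever $x,y$ lie on a common stable leaf. Define $\mathcal H^+_\star$ in the same way, using $s_+$ and unstable leaves.

**Theorem** ([S, Theorem 10]). *Let $f\in\mathcal H^-_\star\cap\mathcal H^+_\star$ be real and bounded, and put $S_n=\sum_{j=0}^{n-1}f\circ T^j$. Then the series*
$$\sigma^2=\operatorname{Cov}(f,f)+2\sum_{j\ge1}\operatorname{Cov}(f,f\circ T^j)$$
*converges absolutely, $\operatorname{Var}(S_n)/n\to\sigma^2$, and*
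$$\frac{S_n-n\langle f\rangle}{\sqrt n}\ \Longrightarrow\ \mathcal N(0,\sigma^2).$$
*In particular, if $\sigma>0$, then $(S_n-n\langle f\rangle)/\sqrt{\operatorname{Var}S_n}\Rightarrow\mathcal N(0,1)$.*

The centering, and the condition $\sigma>0$ in the last sentence, are implicit in [S].

### Previous proofs

For Hölder observables the theorem is due to Bunimovich, Sinai and Chernov [BS, BSC], with another proof by Young [Y]. Chernov [C] treated dynamically Hölder observables, and Stenlund enlarged the class to the one above. Three routes are available for this class.

* **Bernstein blocks** [C, CM, S]. Stenlund obtains a pair correlation bound by modifying two proofs in [C], which rest on the Coupling Lemma, and deduces multiple correlation bounds. He then invokes the block argument of [CM]. That argument separates long blocks by growing gaps, discards the gaps, and verifies a Lindeberg condition for a triangular array.
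* **Martingale approximation** [G, L, DMN]. This is the shortest earlier route I know. The pair bound and the regularity of $f$ verify the hypotheses of [DMN, Theorem 3.1]. One builds a filtration, sums two series of conditional expectations to obtain a martingale–coboundary decomposition, and applies the central limit theorem for stationary ergodic martingale differences.
* **Quantitative methods** [P, HLS, LS]. Functional correlation bounds are fed into a general normal approximation theorem, based for instance on Stein's or Rio's method.

The last two routes also yield invariance principles or rates, which we do not pursue.

### What is new

The theorem is known, and the contribution is the proof. Its main step, Lemma 2, shows that the pair bound alone gives
$$|\varphi_{m+n}(t)-\varphi_m(t)\varphi_n(t)|\le Bt^2,\qquad \varphi_n(t)=\langle e^{itS_n}\rangle,$$
for *adjacent* blocks of arbitrary lengths. This removes the gaps, the Lindeberg condition and all higher moment estimates. No martingale or ergodic theorem takes their place. The only limit theorem used is Lévy's continuity theorem.

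Inequalities of this form, and the way we conclude from one in Step 3, are due to Newman [N], who treated associated random variables. Related work assumes covariance bounds that involve only Lipschitz constants [DL, BuS, AO]. The billiard bound also involves sup norms, so applying it directly to adjacent blocks gives $O(1)$ rather than $O(t^2)$. Telescoping overcomes this. To my knowledge this argument has not been used for billiards.

We use no result of [S] in proving the theorem, and quote no correlation estimate. Beyond the standard geometry of leaves, the only billiard input is the Coupling Lemma. It does not mention observables, and [S] also takes it as given. We do not simplify its proof.

## 2. Preliminaries

### Two seminorms

Fix $\vartheta\in(0,1)$. For $g:M\to\mathbb C$, let $[g]_s$ be the least $K\in[0,\infty]$ such that
$$|g(T^kx)-g(T^ky)|\le K\vartheta^k$$
for all $k\ge0$ and all $x,y$ on a common stable leaf. Define $[g]_u$ in the same way, using $T^{-k}$ and unstable leaves. Put
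$$\|g\|_s=\|g\|_\infty+[g]_s,\qquad \|g\|_u=\|g\|_\infty+[g]_u.$$
Directly from the definition,
$$[g\circ T]_s\le\vartheta[g]_s,\qquad [e^{itv}]_s\le|t|\,[v]_s\quad\text{for real }t,v. \tag{1}$$
The same holds for $[\,\cdot\,]_u$ with $T^{-1}$ in place of $T$.

If $x,y$ share a stable leaf, then so do $T^kx,T^ky$, and $s_-(T^kx,T^ky)\ge k$. The unstable case is symmetric. For $f$ as in the theorem, we take $\vartheta$ to be the larger of its two rates. Then $[f]_s$ and $[f]_u$ are finite, and this is all the regularity we use.

### The Coupling Lemma

We recall the terminology of [C, §3] and [CM, Chapter 7]. A *standard pair* $(W,\nu)$ is a homogeneous unstable curve with a probability measure whose log-density is dynamically Hölder, with fixed constants depending on the table. A *standard family* is a measurable collection $(W_a,\nu_a)$ of standard pairs, with a probability measure $\lambda$ on the indices. It carries the measure $\int\nu_a\,d\lambda(a)$. It is *proper* if
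$$Z:=\sup_{\varepsilon>0}\frac1\varepsilon\int\nu_a\{x:\operatorname{dist}_{W_a}(x,\partial W_a)<\varepsilon\}\,d\lambda(a)\le C_{\rm p},$$
where $C_{\rm p}$ is a large fixed constant.

The disintegration of $\mu$ along unstable leaves is a standard family with a finite value $Z_\mu$. We fix $C_{\rm p}>2Z_\mu$. Enlarging $C_{\rm p}$ affects only the constant $C_0$ below, because a family becomes proper after a number of iterates bounded in terms of its $Z$.

**Coupling Lemma** ([C, Lemma 3.4]; see also [CM, Chapter 7]). *There are $C_0>0$ and $\gamma\in(0,1)$ with the following property. If $\nu,\nu'$ are the measures of two proper standard families, then some probability space carries random points $X\sim\nu$, $Y\sim\nu'$ and a random integer $\tau\ge0$ such that $T^\tau X$ and $T^\tau Y$ almost surely lie on a common stable leaf, and*
$$\mathbb P(\tau>k)\le C_0\gamma^k\qquad(k\ge0).$$

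The sources express $(X,Y)$ through a measure-preserving coupling map. The method is due to Young and Dolgopyat.

## 3. The proof

### Step 1. The pair bound

**Lemma 1.** *Let $\theta=\max(\vartheta,\gamma)^{1/3}$. There is a constant $C$, depending only on the table, such that whenever $\|h\|_u,\|g\|_s<\infty$ and $n\ge0$,*
$$|\operatorname{Cov}(h,g\circ T^n)|\le C\theta^n\big([h]_u\|g\|_\infty+\|h\|_\infty\|g\|_s\big)\le C\theta^n\|h\|_u\|g\|_s. \tag{2}$$

*Proof.* By taking real and imaginary parts, centering and scaling, we may assume that $h$ is real, $\langle h\rangle=0$ and $\|h\|_\infty=1$. Put $k=\lfloor n/3\rfloor$, and let $\bar h$ be the conditional $\mu$-average of $h\circ T^{-k}$ on unstable leaves. Then $\langle\bar h\rangle=0$, and almost everywhere
$$|\bar h|\le1,\qquad |h\circ T^{-k}-\bar h|\le[h]_u\vartheta^k.$$

The probability measure $(1+\bar h)\mu$ arises from the standard family of $\mu$ by multiplying the weight of each leaf by a number in $[0,2]$. The new family has $Z\le2Z_\mu$, so it is proper. Couple $X\sim(1+\bar h)\mu$ with $Y\sim\mu$. By invariance of $\mu$,
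$$\operatorname{Cov}(h,g\circ T^n)=\big\langle(h\circ T^{-k}-\bar h)\cdot g\circ T^{n-k}\big\rangle+\mathbb E\big[g(T^{n-k}X)-g(T^{n-k}Y)\big].$$
If $\tau\le k$, then $T^kX$ and $T^kY$ share a stable leaf, so the last difference has modulus at most $[g]_s\vartheta^{n-2k}\le[g]_s\vartheta^k$. Hence
$$|\operatorname{Cov}(h,g\circ T^n)|\le[h]_u\|g\|_\infty\vartheta^k+[g]_s\vartheta^k+2C_0\|g\|_\infty\gamma^k.$$
Finally, $\max(\vartheta,\gamma)^k\le\gamma^{-1}\theta^n$. ∎

This recovers [S, Theorem 7]. Averaging over unstable leaves is Chernov's device [C]. Coupling the whole reweighted family at once avoids a separate treatment of short leaves.

### Step 2. Characteristic functions are almost multiplicative

Set $S_0=0$, so that $\varphi_0=1$.

**Lemma 2.** *There is a constant $B$ such that, for all $m\ge1$, $n\ge0$ and $t\in\mathbb R$,*
$$|\varphi_{m+n}(t)-\varphi_m(t)\varphi_n(t)|\le Bt^2. \tag{3}$$

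*Proof.* Let $S_l^*=\sum_{j=0}^{l-1}f\circ T^{-j}$ be the backward sums. For $l\ge1$ define
$$g_l=e^{itS_l}-e^{itS_{l-1}\circ T},\qquad h_l=e^{itS_l^*}-e^{itS_{l-1}^*\circ T^{-1}}.$$
The two exponents in $g_l$ differ by $itf$, so $\|g_l\|_\infty\le|t|\|f\|_\infty$. By (1), each of the two exponentials has stable seminorm at most $|t|[f]_s/(1-\vartheta)$. The same reasoning applies to $h_l$ with the unstable seminorm. Therefore, for every $l$,
$$\|g_l\|_s,\ \|h_l\|_u\le A|t|,\qquad A=\|f\|_\infty+\frac{2\max([f]_s,[f]_u)}{1-\vartheta}.$$

These functions telescope:
$$e^{itS_n}=1+\sum_{q=0}^{n-1}g_{n-q}\circ T^q,\qquad e^{itS_m^*}=1+\sum_{p=0}^{m-1}h_{m-p}\circ T^{-p}. \tag{4}$$
Now $S_m^*=S_m\circ T^{1-m}$ and $S_m^*+S_n\circ T=S_{m+n}\circ T^{1-m}$. Since $\mu$ is invariant and constants do not contribute to a covariance,
$$
\begin{aligned}
\varphi_{m+n}(t)-\varphi_m(t)\varphi_n(t)
&=\operatorname{Cov}\big(e^{itS_m^*},\,e^{itS_n}\circ T\big)\\
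&=\sum_{p=0}^{m-1}\sum_{q=0}^{n-1}\operatorname{Cov}\big(h_{m-p},\,g_{n-q}\circ T^{p+q+1}\big).
\end{aligned}
$$
By (2), the term with indices $p,q$ has modulus at most $CA^2t^2\theta^{p+q+1}$. Summing gives (3) with $B=CA^2\theta/(1-\theta)^2$. ∎

### Step 3. Conclusion

Subtracting a constant, assume $\langle f\rangle=0$. By (2), the numbers $c_j=\operatorname{Cov}(f,f\circ T^j)$ are absolutely summable. Hence
$$\sigma_m^2:=\frac{\langle S_m^2\rangle}{m}=c_0+2\sum_{j=1}^{m-1}\Big(1-\frac jm\Big)c_j\ \longrightarrow\ \sigma^2 .$$

Fix $m\ge1$ and $\xi\in\mathbb R$. Write $n=km+r$ with $0\le r<m$, and put $t=\xi/\sqrt n$. Applying (3) $k$ times and using $|\varphi_m|\le1$, we get
$$|\varphi_n(t)-\varphi_m(t)^k\varphi_r(t)|\le kBt^2\le\frac{B\xi^2}{m}. \tag{5}$$

Let $n\to\infty$ with $m$ fixed. Then $k/n\to1/m$. Since $f$ is bounded, $\varphi_r(t)\to1$ and
$$\varphi_m(t)=1-\frac{m\sigma_m^2\xi^2}{2n}+O(n^{-3/2}).$$
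Thus $\varphi_m(t)^k\varphi_r(t)\to e^{-\sigma_m^2\xi^2/2}$, and (5) gives
$$\limsup_{n\to\infty}\big|\varphi_n(\xi/\sqrt n)-e^{-\sigma_m^2\xi^2/2}\big|\le\frac{B\xi^2}{m}.$$
Letting $m\to\infty$ shows that $\varphi_n(\xi/\sqrt n)\to e^{-\sigma^2\xi^2/2}$ for every $\xi$. Lévy's continuity theorem completes the proof of the theorem. ∎

## 4. Complements

Steps 2 and 3 use only the invariance of $\mu$, the rules (1) and the bound (2). This section records that summable decay suffices, and treats the other two examples in [S]. None of it is needed for the theorem.

**Summable rates.** Suppose $C\theta^n$ in (2) is replaced by a summable sequence $\rho(n)$. At most $\min(l,m)$ pairs in the double sum have $p+q+1=l$. So (3) holds with $B$ replaced by
$$B_m=A^2\sum_{l\ge1}\min(l,m)\rho(l).$$
By dominated convergence $B_m/m\to0$, which is all that Step 3 needs.

**Anosov diffeomorphisms.** Let $T$ be a transitive $C^{1+\alpha}$ Anosov diffeomorphism of a compact manifold of any dimension, with an adapted metric and SRB measure $\mu$. Fix $\beta\in(0,1)$. Let $[\,\cdot\,]_s$ be the local $\beta$-Hölder seminorm along stable manifolds, and $[\,\cdot\,]_u$ the local $\alpha$-Hölder seminorm along unstable manifolds.

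Contraction gives (1) and its unstable counterpart. Bressaud and Liverani [BL, Corollary 2.1] prove a bound that implies
$$|\operatorname{Cov}(h,g\circ T^n)|\le C\theta^n\|h\|_u\|g\|_s$$
for some $\theta<1$, all $h\in C^\alpha$ and all $g$ with $\|g\|_s<\infty$. This is the input used in [S]. If $f\in C^\alpha$, then every $h_l$ is in $C^\alpha$. So Steps 2 and 3 apply verbatim to every real $f\in C^\alpha$ with $[f]_s<\infty$, which proves [S, Theorem 14].

**Piecewise expanding maps.** Let $T$ be a piecewise $C^2$ expanding interval map with finitely many branches. Suppose it has a mixing absolutely continuous invariant probability whose density is bounded away from zero. Put $\|h\|_{BV}=\sup|h|+\operatorname{var}h$. The classical pair bound [HK] gives, for some $\theta<1$,
$$|\operatorname{Cov}(h,g\circ T^n)|\le C\theta^n\|h\|_{BV}\|g\|_\infty .$$
The proof in [S, §5] needs the Lasota–Yorke inequality in addition, and [L] uses martingales. Neither is necessary.

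Let $f\in BV$ be real and centered. The first identity in (4) does not use invertibility. Together with $\|g_l\|_\infty\le|t|\|f\|_\infty$, it gives
$$|\operatorname{Cov}(h,e^{itS_n}\circ T^j)|\le C'|t|\theta^j\|h\|_{BV},$$
uniformly in $n$. Since $S_m$ belongs to the Banach algebra $BV$, for $|t|\le1$ we can write $e^{itS_m}=1+itS_m+R$ with $\|R\|_{BV}\le t^2e^{\|S_m\|_{BV}}$. Then
$$\varphi_{m+n}(t)-\varphi_m(t)\varphi_n(t)=it\sum_{j=1}^m\operatorname{Cov}(f,e^{itS_n}\circ T^j)+\operatorname{Cov}(R,e^{itS_n}\circ T^m).$$
This has modulus at most $Bt^2+D_m|t|^3$, with $B$ independent of $m,n$ and $D_m$ independent of $n$. The cubic term adds $kD_m|t|^3=O(n^{-1/2})$ to (5) for fixed $m$, so Step 3 again gives the central limit theorem.
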